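# Two sharp thresholds in dynamic brittle damage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Francfort–Marigo model of brittle damage with inertia, in the scalar case and in any dimension, without viscosity or gradient regularization. Garroni, Larsen and Sarrocco constructed solutions that satisfy an energy inequality and whose strain is at most $\lambda$ in the sound material. They asked whether $\lambda$ is optimal. We prove that it is, and we find a second threshold $\Lambda=\beta\lambda/\alpha$, where $\alpha<\beta$ are the two elastic moduli. As long as the macroscopic strain does not exceed $\Lambda$, every solution conserves energy, the approximations converge strongly up to homogenization correctors, damage is created only at strain $\lambda$, and regular data form no shocks. This holds in particular until some region is completely damaged, with no smallness assumption on the data and no assumption on the microstructure. The second threshold is also sharp: for every $\delta>0$ there is a solution with smooth data and strain at most $\Lambda+\delta$ that loses both energy and regularity.

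## 1. Introduction

### 1.1. The model

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, $0<\alpha<\beta$ and $k>0$. For a measurable damage set $D$, put $a_D=\alpha$ on $D$ and $a_D=\beta$ off $D$. Define
$$\kappa=\frac1\alpha-\frac1\beta,\qquad \sigma_c=\sqrt{\frac{2k}{\kappa}},\qquad \lambda=\frac{\sigma_c}{\beta}=\sqrt{\frac{2\alpha k}{\beta(\beta-\alpha)}},\qquad \Lambda=\frac{\sigma_c}{\alpha}.$$
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$.

The data are $u_0\in H^1_0$, $v_0\in L^2$, $f\in C([0,T];L^2)$, and a set $D_0$. As in [GLS], we assume $|\nabla u_0|<\lambda$ a.e. off $D_0$.

Let $\tau=\tau_n\to0$, with $T/\tau\in\mathbb N$ for notational convenience, and put $f_i=f(i\tau)$. Set
$$J_i(z,D)=\frac12\int_\Omega a_D|\nabla z|^2+k|D|-\langle f_i,z\rangle+\frac{\|z-u_{i-1}-\tau v_{i-1}\|^2}{2\tau^2}.$$
At step $i$, choose $D_i\supseteq D_{i-1}$ such that the minimizer $u_i\in H^1_0$ of $J_i(\cdot,D_i)$ satisfies
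$$J_i(u_i,D_i)\le\inf\{J_i(z,D):z\in H_0^1,\ D\supseteq D_{i-1}\}+\varepsilon_i .$$
Then put
$$v_i=\frac{u_i-u_{i-1}}\tau,\qquad \sigma_i=a_{D_i}\nabla u_i,\qquad S_i=\frac1{a_{D_i}},\qquad N_i=D_i\setminus D_{i-1}.$$
We call a sequence of such schemes *admissible* if $\sum_i\sqrt{\varepsilon_i}\to0$ as $n\to\infty$. This includes the schemes of [GLS], where $\varepsilon_i\le 2\tau^22^{-i}$.

Let $u^n,v^n,\sigma^n,D^n$ take their $i$-th values on $((i-1)\tau,i\tau]$, and let $a^n=a_{D^n}$. A *damage evolution* is a triple $(u,\theta,A)$ such that, along an admissible sequence and for every $t$,
$$u^n(t)\rightharpoonup u(t)\text{ in }H_0^1,\qquad v^n(t)\rightharpoonup\dot u(t)\text{ in }L^2,\qquad 1_{D^n(t)}\overset*\rightharpoonup\theta(t),\qquad a^n(t)\overset G\to A(t).$$
Its stress, energy density, energy and *energy loss* are
$$\sigma=A\nabla u,\qquad e=\tfrac12|\dot u|^2+\tfrac12\sigma\cdot\nabla u+k\theta,\qquad E(t)=\int_\Omega e(t),$$
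$$L(t)=E(0)+\int_0^t\langle f,\dot u\rangle-E(t).$$

### 1.2. Previous results

The model is due to Francfort and Marigo [FM]. Without inertia, Francfort and Garroni [FG] constructed evolutions with energy balance. Garroni and Larsen [GL] constructed quasi-static evolutions in which the sound strain is at most $\lambda$ and damage occurs only when this bound requires it. See [CL] for an extension to elasticity and [B] for the relation with plasticity in one dimension.

With inertia, the only result we know for this model is that of Garroni, Larsen and Sarrocco [GLS, Theorem 3.1]. It gives the homogenized wave equation, an energy inequality, and the upper bound $\lambda$ on the sound strain. They state two open problems:

* Is $\lambda$ optimal in the dynamic case?
* Is the damage continuous at $t=0$?

They also raise the question of a dynamics governed by the threshold itself. Whether energy is conserved was not determined.

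Energy balance and weak–strong uniqueness are known for dynamic damage models with viscous or gradient terms [LRTT, R, LRR]. For wave equations with hysteresis, Krejčí [K] proved one-dimensional regularity results under a convexity condition on the loops. Visintin [V] obtained multidimensional solutions in a weak formulation. None of these results covers an evolving homogenized tensor.

Lemma 4.1 of [GLS] also asserts $u\in H^2(0,T;L^2)$, and deduces strong convergence of the velocities, for all data. The estimate given there bounds $v_i-v_{i-1}$ rather than $(v_i-v_{i-1})/\tau$. Theorem 4 below shows that the $H^2$ assertion fails even for smooth data. We therefore reprove everything we need from [GLS].

### 1.3. Results

Define the *overload* and a set of nearby pairs of times by
$$\omega=\big(|\nabla u|/\Lambda-1\big)_+,\qquad \Delta_h(t')=\{(s,t):0<s<t<t',\ t-s<h\}.$$

**Theorem 1 (all times).** *Every admissible sequence has a subsequence converging to a damage evolution. Every damage evolution has the following properties.*

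**(a)** *$\ddot u-\operatorname{div}\sigma=f$, and $L(t)\ge0$ for all $t$.*

**(b)** *As $t\downarrow0$, $(\nabla u,\dot u,\theta,A)(t)\to(\nabla u_0,v_0,1_{D_0},a_{D_0}I)$ strongly in $L^2$.*

**(c)** *Damage is necessary at every step. If $Z\subset N_i$ is measurable and $u_i^Z$ minimizes $J_i(\cdot,D_i\setminus Z)$, then*
$$\int_Z|\nabla u_i^Z|^2\ge\lambda^2|Z|-\frac{2\varepsilon_i}{\kappa\beta^2}.$$

**(d)** *$|\nabla u|\le\Lambda$ a.e. on $\{\theta<1\}$. Moreover, for every $t'\le T$,*
$$\operatorname*{ess\,sup}_{(0,t')}L\le\liminf_{h\to0}\frac{2k}{h^2}\iint_{\Delta_h(t')}\int_\Omega\omega(t)\,\big(\theta(t)-\theta(s)\big)\,dx\,ds\,dt.\tag{1}$$

Existence and part (a) are essentially the result of [GLS]. Parts (b)–(d) and the next three theorems are new.

Put
$$T_*=\sup\{t\le T:\ |\nabla u|\le\Lambda\text{ a.e. in }(0,t)\times(\Omega\setminus D_0)\}.$$
By (d), $T_*$ is no earlier than the first time at which $\theta=1$ on a subset of $\Omega\setminus D_0$ of positive measure.

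**Theorem 2 (main theorem).** *Every damage evolution has the following properties.*

**(i) Energy conservation.** *$L(t)=0$ for a.e. $t<T_*$, and*
$$\partial_te-\operatorname{div}(\sigma\dot u)=f\dot u\qquad\text{in }\mathcal D'((0,T_*)\times\Omega).$$

**(ii) Strong convergence.** *For a.e. $t<T_*$, we have $v^n(t)\to\dot u(t)$ in $L^2$ and $u^n(t)-w^n(t)\to0$ in $H_0^1$. Here $w^n(t)\in H^1_0$ is the static corrector, defined by*
$$\operatorname{div}\big(a^n(t)\nabla w^n(t)\big)=\operatorname{div}\sigma(t).\tag{2}$$

**(iii) Damage occurs only at the threshold.** *For every $t'<T_*$,*
$$\lim_{h\to0}\limsup_{n\to\infty}\frac2{h^2}\iint_{\Delta_h(t')}\int_{D^n(t)\setminus D^n(s)}\Big(\big||\sigma^n(s)|^2-\sigma_c^2\big|+|\sigma^n(t)-\sigma^n(s)|^2\Big)\,dx\,ds\,dt=0.$$

**(iv) No shocks.** *If $v_0\in H^1_0$, $\operatorname{div}\sigma_0\in L^2$ and $f\in W^{1,1}(0,T;L^2)$, then*
$$\operatorname*{ess\,sup}_{(0,T_*)}\big(\|\ddot u\|+\|\partial_t\sigma\|\big)\le C(\alpha,\beta)\big(\|\nabla v_0\|+\|\operatorname{div}\sigma_0+f(0)\|+\|\dot f\|_{L^1L^2}\big).$$

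For smooth evolutions, (i) is the flow rule $-\frac12\dot A\nabla u\cdot\nabla u=k\dot\theta$.

If the integrand in (iii) is replaced by $1$, the limit is the total volume damaged before $t'$. So (iii) says that asymptotically all of this material has strain $\lambda$ just before it is damaged and strain $\Lambda$ just after. The limit $n\to\infty$ is taken first, so this is a statement on the macroscopic time scale.

Our next result identifies the evolution and shows that $\lambda$ is optimal. Suppose $D_0=\emptyset$. A *regular loading solution* on $[0,T']$ is a triple $(\bar u,\bar\sigma,\bar\theta)$ with the following properties.

* The functions $\partial_t\bar u$, $\bar\sigma$ and $\bar\theta$ are Lipschitz, and $0\le\bar\theta<1$.
* $\bar u(t)\in H^1_0$, the initial data of $\bar u$ are $(u_0,v_0)$, and $\bar\theta(0)=0$.
* $\partial_t^2\bar u=\operatorname{div}\bar\sigma+f$, $\ \nabla\bar u=(1/\beta+\kappa\bar\theta)\bar\sigma$, and $|\bar\sigma|\le\sigma_c$.
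* There are a Lipschitz function $c\ge0$ and a constant $M>0$ such that a.e. point satisfies one of these two conditions:

  (D) $|\bar\sigma|=\sigma_c$, $\ \partial_t\bar\sigma=0$ and $\partial_t\bar\theta=c(1-\bar\theta)$;

  (E) $\bar\theta=0$ and $\partial_t|\bar\sigma|^2+M(\sigma_c^2-|\bar\sigma|^2)\ge1/M$.

**Theorem 3 (weak–strong uniqueness and optimality of $\lambda$).** *Let $D_0=\emptyset$.*

**(a)** *If a regular loading solution exists on $[0,T']$, then every damage evolution has $(u,\sigma,\theta)=(\bar u,\bar\sigma,\bar\theta)$ on $[0,T']$.*

**(b)** *Suppose that the solution $U$ of $\ddot U=\beta\Delta U+f$ with the given initial and boundary data lies in $C^2([0,T]\times\bar\Omega)$. Let $m(t)=\max|\nabla U(t)|$. Then, with $\inf\emptyset=T$, every damage evolution satisfies*
$$\inf\{t:m(t)\ge\lambda\}\le\sup\{t:\theta(t)=0\}\le\inf\{t:m(t)>\lambda\}.$$

Section 7 gives examples in every dimension with nontrivial damage and $T_*=T$.

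**Theorem 4 (optimality of $\Lambda$).** *Let $d=1$, $f=0$ and $\delta>0$. There are $T>0$, $\Omega=(-\ell,\ell)$, $D_0=(-\ell,0)$, data $u_0,v_0\in C_c^\infty(D_0)$, and a damage evolution obtained with $\varepsilon_i=\tau^22^{-i}$, such that*
$$|u_x|\le\Lambda+\delta,\qquad\theta(t)=1_{(-\ell,X(t))},\qquad L(t)\ge c_0X(t)^3/t^2.$$
*Here $c_0>0$, $X$ is Lipschitz, and $X(0)=0<X(T)$. Moreover $\ddot u\notin L^2((0,T)\times\Omega)$.*

We do not prove uniqueness for general data, we do not treat vectorial elasticity, and we make no claim about (ii) and (iii) after $T_*$.

### 1.4. Method and standard tools

The obstacle to energy conservation is that $\dot u$ is not an admissible test function, while $A$ may jump in time. We prove that the part of the corrector strain above $\Lambda$ cannot oscillate, whatever the microstructure (Lemma 7). This yields a pointwise inequality between two arbitrary times (Lemma 8), which replaces the missing chain rule. For regularity, we compare the scheme with a plasticity problem posed on the same microstructure.

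We use the following standard facts about $G$-convergence of symmetric matrices between $\alpha$ and $\beta$ [A, Chapter 1]. It is metrizable and compact, and it preserves order. Solutions and fluxes converge weakly, and their products converge in distributions by the div–curl lemma. Finally,
$$(1/\beta+\kappa\theta)^{-1}\le A\le\beta-(\beta-\alpha)\theta.\tag{3}$$

We also use the scalar relaxation theorem [ET, Chapter X]. If $W(x,\xi)$ is a Carathéodory integrand with quadratic growth from above and below, then the weakly lower semicontinuous envelope of $\int W(x,\nabla z)$ on $H^1_0$ is $\int W^{**}(x,\nabla z)$.

## 2. One time step

For $\rho\in L^2(\Omega;\mathbb R^d)$ and $D\supseteq D_{i-1}$, put
$$\Gamma(\rho,D)=\int_{\Omega\setminus D}(|\rho|^2-\sigma_c^2)_++\int_{D\setminus D_{i-1}}(\sigma_c^2-|\rho|^2)_+ .$$

**Lemma 5.** *Theorem 1(c) holds. If $\varepsilon_i\le 1$, then*
$$\|(|\sigma_i|-\sigma_c)_+\|_{L^2(\Omega\setminus D_i)}+\int_{N_i}(\sigma_c^2-|\sigma_i|^2)_+\le C\sqrt{\varepsilon_i}.\tag{4}$$
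*Conversely, if $D\supseteq D_{i-1}$ and $z$ minimizes $J_i(\cdot,D)$, then*
$$J_i(z,D)-\inf J_i\le\tfrac\kappa2\,\Gamma(a_D\nabla z,D).\tag{5}$$

*Proof.* Let $W(x,\xi)=\frac\alpha2|\xi|^2$ on $D_{i-1}$, and $W(x,\xi)=\min\{\frac\beta2|\xi|^2,\frac\alpha2|\xi|^2+k\}$ elsewhere. Its convex conjugate is
$$W^*(x,\rho)=\frac{|\rho|^2}{2\alpha}\ \text{ on }D_{i-1},\qquad W^*(x,\rho)=\max\Big\{\frac{|\rho|^2}{2\beta},\frac{|\rho|^2}{2\alpha}-k\Big\}\ \text{ elsewhere}.$$
Suppose that $(z,\rho)\in H_0^1\times L^2$ satisfies
$$\tau^{-2}(z-u_{i-1}-\tau v_{i-1})=\operatorname{div}\rho+f_i,\tag{6}$$
and define
$$J^*=\int\big(\rho\cdot\nabla z-W^*(x,\rho)\big)+k|D_{i-1}|-\langle f_i,z\rangle+\frac{\|z-u_{i-1}-\tau v_{i-1}\|^2}{2\tau^2}.$$
Complete the squares and use (6) and $2k=\kappa\sigma_c^2$. For every competitor $(y,D)$ this gives
$$J_i(y,D)-J^*=\frac{\|y-z\|^2}{2\tau^2}+\int\frac{|a_D\nabla y-\rho|^2}{2a_D}+\frac\kappa2\Gamma(\rho,D).\tag{7}$$
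In particular $J^*\le\inf J_i$. If $z$ minimizes $J_i(\cdot,D)$, then $\rho=a_D\nabla z$ satisfies (6), and (5) follows.

Next take $z=u_i^Z$ and its stress $\rho$. Subtracting (7) for $(u_i^Z,D_i\setminus Z)$ from (7) for $(u_i,D_i)$ gives
$$\varepsilon_i\ge J_i(u_i,D_i)-J_i(u_i^Z,D_i\setminus Z)\ge\frac\kappa2\int_Z\big(\sigma_c^2-\beta^2|\nabla u_i^Z|^2\big).$$
This is Theorem 1(c).

Finally, let $z$ minimize the relaxed functional. Since $W^*$ is strictly convex, $W^{**}$ is $C^1$ in $\xi$, and $\rho=D_\xi W^{**}(x,\nabla z)$ satisfies (6). By Fenchel's equality and the relaxation theorem, $J^*=\inf J_i$. Thus (7) gives
$$\|\sigma_i-\rho\|^2+\Gamma(\rho,D_i)\le C\varepsilon_i.$$
Now (4) follows, because $(|\rho|-\sigma_c)_+^2\le(|\rho|^2-\sigma_c^2)_+$ and $\rho\mapsto(\sigma_c^2-|\rho|^2)_+$ is Lipschitz. ∎

The scheme satisfies
$$v_i-v_{i-1}=\tau(\operatorname{div}\sigma_i+f_i),\qquad \tau\nabla v_i=S_{i-1}(\sigma_i-\sigma_{i-1})+\kappa1_{N_i}\sigma_i.\tag{8}$$
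Put $E_i=\frac12\|v_i\|^2+\frac12\int S_i|\sigma_i|^2+k|D_i|$. Testing the first equation with $v_i$ gives
$$E_i-E_{i-1}+\frac\kappa2\int_{N_i}(|\sigma_i|^2-\sigma_c^2)\le\tau\langle f_i,v_i\rangle.\tag{9}$$
Hence $\|v_i\|+\|\nabla u_i\|\le C$, uniformly in $i$ and $n$.

## 3. The limit

### Compactness

By (8) and the energy bound,
$$\|u^n(t)-u^n(s)\|+\|v^n(t)-v^n(s)\|_{H^{-1}}\le C(|t-s|+\tau).$$
By Arzelà–Ascoli, a subsequence of $(u^n(t),v^n(t))$ converges weakly in $H^1_0\times L^2$ for every $t$. The limit $(u,\dot u)$ is weakly continuous and has initial value $(u_0,v_0)$.

For $\theta$ and $A$ we use Helly's argument, as in [FG]. Extract limits on a countable dense set of times containing $0$ and $T$. These limits are monotone in time, and their left and right limits agree except at countably many times. At all other times, ordering determines the limit. One more diagonal extraction handles the exceptional times.

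This proves existence. From now on we fix any damage evolution and a sequence generating it.

By $G$-convergence, the correctors (2) satisfy $w^n(t)\rightharpoonup u(t)$ and $a^n(t)\nabla w^n(t)\rightharpoonup\sigma(t)$. The next proof follows the time-averaging idea of [GLS, Section 5].

**Lemma 6.** *We have $\ddot u-\operatorname{div}\sigma=f$. For a.e. $t$,*
$$\|(|\nabla w^n(t)|-\lambda)_+\|_{L^2(\Omega\setminus D^n(t))}\to0,\tag{10}$$
$$|\sigma(t)-\alpha\nabla u(t)|\le(\beta-\alpha)\lambda\,(1-\theta(t))\quad\text{a.e. in }\Omega.\tag{11}$$

*Proof.* Let $t$ be a Lebesgue point of $u:(0,T)\to H_0^1$ and a continuity point of $\Theta=\int_\Omega\theta$. Write $[g]$ for the average of $g$ over $(t-h,t)$.

By (8), for fixed $h$ the sequence $\operatorname{div}[\sigma^n]$ is bounded in $L^2$, hence precompact in $H^{-1}$. Also $[u^n]-w^n(t)\rightharpoonup[u]-u(t)$ in $H^1_0$. Together with (2), this gives
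$$\limsup_n\big|\big\langle[\sigma^n]-a^n(t)\nabla w^n(t),\nabla([u^n]-w^n(t))\big\rangle\big|\le C\|\nabla([u]-u(t))\|,$$
with $C$ independent of $h$. Next,
$$[\sigma^n]-a^n(t)\nabla[u^n]=\frac{\beta-\alpha}h\int_{t-h}^t1_{D^n(t)\setminus D^n(s)}\nabla u^n(s)\,ds.$$
By (4), the norm of the right side is at most $C(\Theta(t)-\Theta(t-h))^{1/2}+o(1)$. Since $a^n\ge\alpha$, these two estimates give
$$\lim_{h\to0}\limsup_n\Big(\|\nabla[u^n]-\nabla w^n(t)\|+\|[\sigma^n]-a^n(t)\nabla w^n(t)\|\Big)=0.$$

It follows that every weak-$*$ cluster point of $\sigma^n$ in $L^\infty(0,T;L^2)$ equals $\sigma$. Passing to the limit in (8) gives the wave equation.

By (4), convexity, and monotonicity of $D^n$, the norm of $(|\nabla[u^n]|-\lambda)_+$ in $L^2(\Omega\setminus D^n(t))$ tends to zero. This gives (10). Taking weak limits in
$$(a^n-\alpha)\nabla w^n=(\beta-\alpha)(1-1_{D^n})\nabla w^n$$
gives (11). ∎

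### Proof of Theorem 1(a) and (b)

At each time, (2) gives
$$\int a^n|\nabla u^n|^2=\int a^n|\nabla(u^n-w^n)|^2+\langle\sigma,\nabla u\rangle+o(1).$$
Sum (9) and use (4). For every $t$ we obtain
$$\limsup_n\Big[\frac12\|v^n(t)-\dot u(t)\|^2+\frac\alpha2\|\nabla(u^n-w^n)(t)\|^2+\frac\kappa2\sum_{i\le\lceil t/\tau\rceil}\int_{N_i}(|\sigma_i|^2-\sigma_c^2)_+\Big]\le L(t).\tag{12}$$
This completes the proof of (a).

By (3), $A^{-1}\le S_0+\kappa(\theta-1_{D_0})$. Expanding the energy around $(v_0,\sigma_0)$ therefore gives
$$\begin{aligned}E(t)-E(0)\ge{}&\frac12\|\dot u-v_0\|^2+\frac1{2\beta}\|\sigma-\sigma_0\|^2+\frac\kappa2\int_{\Omega\setminus D_0}\theta\,(\sigma_c^2-|\sigma_0|^2)\\&+\langle v_0,\dot u-v_0\rangle+\langle\sigma_0,\nabla u-\nabla u_0\rangle.\end{aligned}$$
As $t\downarrow0$, the left side is at most $o(1)$ by (a). The last two terms tend to zero by weak continuity.

Since $|\sigma_0|<\sigma_c$ off $D_0$, we get $\dot u\to v_0$, $\sigma\to\sigma_0$ and $\theta\downarrow1_{D_0}$. By (3), $A\to a_{D_0}I$ boundedly in measure. Hence $\nabla u=A^{-1}\sigma\to\nabla u_0$, which proves (b). ∎

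## 4. The overload does not oscillate

The next lemma is a maximum principle for arbitrary two-phase mixtures. Its proof uses an auxiliary equation that is linear at large gradients, in the spirit of Chipot and Evans [CE].

**Lemma 7.** *Let $D^n\subset\Omega$ be measurable and let $w^n\rightharpoonup w$ in $H^1_0$. Suppose that $\operatorname{div}(a_{D^n}\nabla w^n)=\operatorname{div}F$ for a fixed $F\in L^2$, and that*
$$\|(|\nabla w^n|-\lambda)_+\|_{L^2(\Omega\setminus D^n)}\to0.$$
*Then*
$$(|\nabla w^n|-\Lambda)_+\to(|\nabla w|-\Lambda)_+\quad\text{strongly in }L^2(\Omega).$$

*Proof. Step 1: an auxiliary equation.* Fix $\Lambda'>\Lambda$ and $F'\in C_c^\infty(\Omega;\mathbb R^d)$. Define the continuous function $\psi$ by $\psi(r)=\beta r$ for $0\le r\le\lambda$, $\psi(r)=\alpha r$ for $r\ge\Lambda'$, and $\psi$ affine in between.

Because $\alpha\Lambda'>\alpha\Lambda=\beta\lambda$, all three slopes are positive. Hence $q(\xi)=\psi(|\xi|)\xi/|\xi|$ is Lipschitz and strongly monotone. The map $p(\xi)=q(\xi)-\alpha\xi$ is bounded and vanishes for $|\xi|\ge\Lambda'$.

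Choose $m^n\in C^\infty(\bar\Omega;[0,1])$ with $\|m^n-1_{\Omega\setminus D^n}\|\to0$, and set
$$b^n(x,\xi)=\alpha\xi+m^n(x)p(\xi).$$
This is a convex combination of $\alpha\xi$ and $q(\xi)$. It is therefore Lipschitz and strongly monotone in $\xi$, uniformly in $x$ and $n$. Let $z^n\in H^1_0$ solve
$$\operatorname{div}b^n(x,\nabla z^n)=\operatorname{div}F'.$$
Since $|q(\xi)-\beta\xi|\le C(|\xi|-\lambda)_+$, we have $b^n(x,\nabla w^n)-a_{D^n}\nabla w^n\to0$ in $L^2$. Strong monotonicity then gives
$$\limsup_n\|\nabla z^n-\nabla w^n\|\le C_{\Lambda'}\|F-F'\|.\tag{13}$$

*Step 2: compactness.* For each fixed $n$, difference quotients give $z^n\in H^2_{\rm loc}$. Fix a unit vector $\nu$ and put $y^n=(\partial_\nu z^n-\Lambda')_+$.

The $H^1_{\rm loc}$ field $m^np(\nabla z^n)$ vanishes on $\{y^n>0\}$, so its derivatives vanish a.e. there. Differentiate the equation in the direction $\nu$ and test with $\zeta^2y^n$, where $\zeta\in C_c^\infty(\Omega)$. The term containing $m^n$ drops out, and we get
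$$\alpha\int\nabla y^n\cdot\nabla(\zeta^2y^n)=\int\partial_\nu F'\cdot\nabla(\zeta^2y^n).$$
Since $y^n$ is bounded in $L^2$, it is bounded in $H^1_{\rm loc}$. Hence it is precompact in $L^2_{\rm loc}$.

Now choose first $\Lambda'$ close to $\Lambda$, and then $F'$ close to $F$. By (13), the sequence $(\partial_\nu w^n-\Lambda)_+$ is totally bounded in $L^2$ of each compact subset of $\Omega$.

*Step 3: the limit.* Suppose that a subsequence of $(\partial_\nu w^n-\Lambda)_+$ converges to $y$, both a.e. and in $L^2_{\rm loc}$. On $\{y>0\}$ we have $\partial_\nu w^n\to\Lambda+y$ a.e., so $\partial_\nu w=\Lambda+y$ there. On $\{y=0\}$, weak convergence gives $\partial_\nu w\le\Lambda$. Hence $y=(\partial_\nu w-\Lambda)_+$, and the whole sequence converges.

For each $\epsilon>0$ there are finitely many unit vectors $\nu_j$ with $\max_j\nu_j\cdot\xi\ge(1-\epsilon)|\xi|$ for all $\xi$. Taking the maximum over $j$ and letting $\epsilon\to0$ proves the assertion in $L^2_{\rm loc}$.

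*Step 4: the boundary.* Let $\zeta\in C_c^\infty(\Omega;[0,1])$. Test the equation for $w^n$ with $(1-\zeta)(w^n-w)$. Since $w^n\to w$ in $L^2$, we get
$$\limsup_n\int(1-\zeta)|\nabla(w^n-w)|^2\le\frac{\beta^2}{\alpha^2}\int(1-\zeta)|\nabla w|^2 .$$
The right side tends to zero as $\zeta\uparrow1$. So the convergence holds in $L^2(\Omega)$. ∎

For $s<t$, define
$$Q(s,t)=2k\big(\theta(t)-\theta(s)\big)-\sigma(s)\cdot\nabla u(t)+\sigma(t)\cdot\nabla u(s).$$

**Lemma 8.** *If $s<t$ are times at which (10) holds, then a.e. in $\Omega$*
$$(1-\theta(t))\,\omega(t)=0,\qquad Q(s,t)\ge-2k\,\omega(t)\big(\theta(t)-\theta(s)\big).$$

*Proof.* Lemma 7 gives
$$(|\nabla w^n(t)|-\Lambda)_+\to\Lambda\omega(t)\quad\text{in }L^2.\tag{14}$$
Multiply by $1-1_{D^n(t)}$, take weak limits and use (10). This gives the first assertion.

We have $a^n(s)-a^n(t)=(\beta-\alpha)1_{D^n(t)\setminus D^n(s)}$ and $2k=(\beta-\alpha)\lambda\Lambda$. Therefore
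$$\int\varphi\,Q(s,t)=(\beta-\alpha)\lim_n\int_{D^n(t)\setminus D^n(s)}\varphi\,\big(\lambda\Lambda-\nabla w^n(s)\cdot\nabla w^n(t)\big).\tag{15}$$
For $\varphi\in C_c^\infty(\Omega)$ this follows from the div–curl lemma. For $\varphi=1$ it follows directly from (2).

On $D^n(t)\setminus D^n(s)$, (10) and (14) give
$$|\nabla w^n(s)|\le\lambda+o(1),\qquad|\nabla w^n(t)|\le\Lambda(1+\omega(t))+o(1),$$
with errors tending to zero in $L^2$. Inserting these bounds in (15), with $\varphi\ge0$, proves the second assertion. ∎

## 5. Energy conservation and the threshold law

Write $g_h(t)=\frac1h\int_t^{t+h}g$. Then $u_h\in W^{1,\infty}(H^1_0)\cap W^{2,\infty}(L^2)$ and $\ddot u_h=\operatorname{div}\sigma_h+f_h$. We may therefore multiply this equation by $\dot u_h$. With
$$e^h=\tfrac12|\dot u_h|^2+\tfrac12\sigma_h\cdot\nabla u_h+k\theta_h,$$
we obtain
$$\partial_te^h-\operatorname{div}(\sigma_h\dot u_h)-f_h\dot u_h=R_h,\tag{16}$$
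where
$$R_h=k\dot\theta_h-\tfrac12\big(\sigma_h\cdot\nabla\dot u_h-\dot\sigma_h\cdot\nabla u_h\big).$$
Inserting $\dot g_h=(g(t+h)-g(t))/h$ gives the exact formula
$$R_h(t)=\frac1{2h^2}\int_t^{t+h}\big(Q(t,r)+Q(r,t+h)\big)\,dr.\tag{17}$$

By Theorem 1(b), $\int e^h(0)\to E(0)$. By Lebesgue differentiation, $\int e^h(t_1)\to E(t_1)$ for a.e. $t_1$. Since $\dot u_h\in H^1_0$, integrating (16) gives
$$\lim_{h\to0}\int_0^{t_1}\!\!\int_\Omega R_h=-L(t_1)\qquad\text{for a.e. }t_1.\tag{18}$$

**Proof of Theorem 1(d).** The strain bound is the first part of Lemma 8. Suppose $t_1+h<t'$. As $t$ ranges over $(0,t_1)$, each of the pairs $(t,r)$ and $(r,t+h)$ in (17) ranges over a subset of $\Delta_h(t')$. So (1) follows from (17), (18) and Lemma 8. ∎

**Proof of Theorem 2(i).** For a.e. $s<t<T_*$, we have $\omega(t)=0$ off $D_0$ and $\theta(t)=\theta(s)$ on $D_0$. Hence $Q(s,t)\ge0$ by Lemma 8, and $R_h\ge0$ on $(0,T_*-h)$.

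Since $L\ge0$, (18) shows that, for a.e. $t_1<T_*$,
$$L(t_1)=0\qquad\text{and}\qquad R_h\to0\ \text{ in }L^1((0,t_1)\times\Omega).$$
Letting $h\to0$ in (16) gives the local energy balance. ∎

**Proof of Theorem 2(ii).** Combine (i) with (12). ∎

Introduce the closed convex set
$$\mathcal K=\{\rho\in L^2(\Omega;\mathbb R^d):|\rho|\le\sigma_c\text{ a.e. off }D_0\}.$$
Use (10) off $D^n(t)$, use (14) on $D^n(t)\setminus D_0$, and then apply (ii). This gives
$$\operatorname{dist}_{L^2}(\sigma^n(t),\mathcal K)\to0\qquad\text{for a.e. }t<T_*.\tag{19}$$
So before $T_*$, the stress bound holds asymptotically in the newly damaged phase as well as in the sound phase.

**Proof of Theorem 2(iii).** By (ii) and (15), for a.e. $s<t<T_*$,
$$\int_\Omega Q(s,t)=\frac\kappa2\lim_n\int_{D^n(t)\setminus D^n(s)}\Big[(\sigma_c^2-|\sigma^n(s)|^2)+(\sigma_c^2-|\sigma^n(t)|^2)+|\sigma^n(t)-\sigma^n(s)|^2\Big].$$
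By (19), the negative parts of the first two terms have integrals tending to zero. Hence the spatial integral in (iii) has upper limit at most $\frac2\kappa\int_\Omega Q(s,t)$.

That integral is uniformly bounded, so the reverse Fatou lemma applies in $(s,t)$. Finally, (17) and $Q\ge0$ give
$$\frac1{h^2}\iint_{\Delta_h(t')}\int_\Omega Q\le2\int_0^{t'}\!\!\int_\Omega R_h\to0 .\qquad∎$$

## 6. Regularity: proof of Theorem 2(iv)

We compare (8) with a viscous Prandtl–Reuss problem that has the same compliances $S_i$. The estimate in Step 2 is analogous to Krejčí's second-order energy inequality [K].

**Step 1: the comparison problem.** Write $\delta g_i=(g_i-g_{i-1})/\tau$ and fix $\eta\in(0,1)$. Starting from $(y_0,\rho_0)=(v_0,\sigma_0)$, define $(y_i,\rho_i)\in H_0^1\times\mathcal K$ and $p_i\in L^2$ by
$$\begin{gathered}\delta y_i=\operatorname{div}\big(\rho_i+\eta\nabla(y_i-v_0)\big)+f_i,\qquad\nabla y_i=S_{i-1}\delta\rho_i+p_i,\\ \langle p_i,\rho-\rho_i\rangle\le0\quad\text{for all }\rho\in\mathcal K.\end{gathered}\tag{20}$$
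The last two conditions say that $\rho_i$ is the pointwise projection of $\rho_{i-1}+\tau S_{i-1}^{-1}\nabla y_i$ onto $\mathcal K$. The first condition is then a strongly monotone Lipschitz equation for $y_i$, so it has a unique solution. Since $\rho_{i-1}\in\mathcal K$, we have $|p_i|\le|\nabla y_i|$.

**Step 2: uniform bounds.** Set $\delta y_0=\operatorname{div}\sigma_0+f_0$, $S_{-1}=S_0$, $\delta\rho_0=S_0^{-1}\nabla v_0$ and $p_0=0$. Then (20) also holds for $i=0$.

Subtract consecutive equations and test with $\delta y_i$. Use $\langle\delta\rho_i,p_i-p_{i-1}\rangle\ge0$ and $S_{i-2}\le S_{i-1}$. With $B_i^2=\|\delta y_i\|^2+\int S_{i-1}|\delta\rho_i|^2$, we get
$$\tfrac12B_i^2-\tfrac12B_{i-1}^2+\eta\tau\|\nabla\delta y_i\|^2\le\|f_i-f_{i-1}\|\,B_i.$$
Hence
$$\max_i\big(\|\delta y_i\|+\|\delta\rho_i\|\big)+\Big(\eta\sum_i\tau\|\nabla\delta y_i\|^2\Big)^{1/2}\le C_0,\tag{21}$$
where $C_0$ has the form of the right side of (iv). In particular $\|\nabla y_i\|+\|p_i\|\le C\eta^{-1/2}$.

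**Step 3: comparison.** Put $g_i=\sigma_i-\rho_i$ and
$$H_i=\tfrac12\|v_i-y_i\|^2+\tfrac12\int S_i|g_i|^2.$$
On $N_i$ we have $|\rho_i|\le\sigma_c$, so
$$g_i\cdot\sigma_i\ge\tfrac12|g_i|^2-\tfrac12(\sigma_c^2-|\sigma_i|^2)_+.$$
Subtract (20) from (8) and test with $v_i-y_i$. The term $\frac12|g_i|^2$ above exactly accounts for the increase $S_i-S_{i-1}=\kappa1_{N_i}$. We obtain
$$H_i-H_{i-1}\le\frac\kappa2\int_{N_i}(\sigma_c^2-|\sigma_i|^2)_++\tau\|p_i\|\operatorname{dist}(\sigma_i,\mathcal K)+\eta\tau\langle\nabla(y_i-v_0),\nabla(v_i-v_0)\rangle.$$

Sum over $i\le j$, where $j\tau\le T_*$. For fixed $\eta$, the first two sums tend to zero as $n\to\infty$, by (4), (19) and dominated convergence.

For the third sum, put $U_i=u_i-i\tau v_0$, which is bounded in $H^1_0$. By summation by parts and (21), this sum equals
$$\eta\langle\nabla(y_j-v_0),\nabla U_j\rangle-\eta\sum_{i\le j}\tau\langle\nabla\delta y_i,\nabla U_{i-1}\rangle\le C\sqrt\eta.$$
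Thus $\limsup_n\max_{j\tau\le T_*}H_j\le C\sqrt\eta$. Together with (21), this gives, for $s,t<T_*$,
$$\limsup_n\big(\|v^n(t)-v^n(s)\|+\|\sigma^n(t)-\sigma^n(s)\|\big)\le C_0|t-s|+C\eta^{1/4}.$$
Let $\eta\to0$. By (ii), $(v^n(t),\sigma^n(t))\rightharpoonup(\dot u(t),\sigma(t))$ for a.e. $t<T_*$. Weak lower semicontinuity now proves (iv). ∎

## 7. Proof of Theorem 3

We use the relative energy method [D]. The relative energy degenerates where $|\bar\sigma|=\sigma_c$, so we correct it by a weighted virial term.

**Proof of (a).** Put $z=u-\bar u$, $\rho=\sigma-\bar\sigma$ and $B=A^{-1}-1/\beta$. By (3), $0\le B\le\kappa\theta$. Define
$$\begin{aligned}g&=\tfrac12\sigma\cdot\nabla u+k\theta-\bar\sigma\cdot\nabla u+\frac{|\bar\sigma|^2}{2\beta}\\&=\tfrac12A^{-1}\rho\cdot\rho+\tfrac12(\kappa\theta-B)\bar\sigma\cdot\bar\sigma+\tfrac\kappa2\theta(\sigma_c^2-|\bar\sigma|^2).\end{aligned}$$
All three terms in the second line are nonnegative. Let
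$$H=\int_\Omega\big(\tfrac12|\dot z|^2+g\big),\qquad Y=\int_\Omega c\,z\dot z.$$
Then $H(0)=Y(0)=0$.

The wave equation may be tested with functions in $L^\infty(H_0^1)\cap W^{1,\infty}(L^2)$, as one sees by mollifying in time. Test it with $\partial_t\bar u$, and use $L\ge0$ and the equation for $\bar u$. This gives
$$H(t)\le\int_0^t\!\!\int_\Omega\Big[\rho\cdot\partial_t\big(\nabla\bar u-\bar\sigma/\beta\big)-\partial_t\bar\sigma\cdot B\sigma\Big].$$
Here $\partial_t(\nabla\bar u-\bar\sigma/\beta)=\kappa\,\partial_t\bar\theta\,\bar\sigma$, because $\bar\theta\,\partial_t\bar\sigma=0$.

Testing $\ddot z=\operatorname{div}\rho$ with $cz$ gives
$$Y(t)=\int_0^t\!\!\int_\Omega\big[c|\dot z|^2+\dot c\,z\dot z-z\nabla c\cdot\rho-c\,\rho\cdot\nabla z\big].$$
We have $\nabla z=A^{-1}\rho+(B-\kappa\bar\theta)\bar\sigma$. Adding the two relations therefore yields
$$H(t)+Y(t)\le C\int_0^t\big(H+\|z\|^2\big)+\int_0^t\!\!\int_\Omega I,$$
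where
$$I=\kappa\,\partial_t\bar\theta\,\bar\sigma\cdot\rho-\partial_t\bar\sigma\cdot B\sigma-c(B-\kappa\bar\theta)\bar\sigma\cdot\rho.$$

At points satisfying (D),
$$I=c\big[\bar\sigma\cdot(\kappa-B)\sigma-(\kappa-B)\bar\sigma\cdot\bar\sigma\big].$$
By (11), the vector $(\kappa-B)\sigma=\sigma/\alpha-\nabla u$ has norm at most $\kappa\sigma_c(1-\theta)$. Also $\kappa-B\ge\kappa(1-\theta)$. Hence $I\le0$ at these points.

At a.e. point satisfying (E) we have $\partial_t\bar\theta=0$, so
$$I=-\tfrac\kappa2\theta\,\partial_t|\bar\sigma|^2+(\kappa\theta-B)\bar\sigma\cdot\partial_t\bar\sigma-B(\partial_t\bar\sigma+c\bar\sigma)\cdot\rho.$$
By (E) and the Cauchy–Schwarz inequality,
$$I\le-\frac{\kappa\theta}{2M}+Mg+C\sqrt{\theta g}\le Cg.$$

Finally, $|Y|\le\frac12H+C\|z\|^2$ and $\|z(t)\|^2\le2T\int_0^tH$. Gronwall's lemma gives $H=0$, so $u=\bar u$ and $\sigma=\bar\sigma$.

It remains to identify $\theta$. From $g=0$ we get $B\bar\sigma=\kappa\theta\bar\sigma$, so $\theta=\bar\theta$ wherever $\bar\sigma\ne0$. Where $\bar\sigma=0$, both $\theta$ and $\bar\theta$ vanish. ∎

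**Proof of (b).** If $m<\lambda$ on $[0,T']$, then $(U,\beta\nabla U,0)$ satisfies (E) everywhere for large $M$. Part (a) gives the lower bound.

If $\theta(t)=0$, then $A=\beta I$ on $[0,t]$. By uniqueness for the linear wave equation, $u=U$ on $[0,t]$. Then (11) gives $m\le\lambda$ on $(0,t)$, which proves the upper bound. ∎

**Examples.** In both examples below damage is created and $\theta<1$, so $T_*=T$.

1. *Any dimension.* Take $\phi\in C_c^\infty(\Omega)$ with $\lambda<T\max|\nabla\phi|<\Lambda$. Set
$$\bar u=t\phi,\quad\bar\sigma=\min\Big\{\beta t,\frac{\sigma_c}{|\nabla\phi|}\Big\}\nabla\phi,\quad\bar\theta=\frac{(t|\nabla\phi|-\lambda)_+}{\Lambda-\lambda},\quad c=\frac{|\nabla\phi|}{\Lambda-t|\nabla\phi|}.$$
This is a regular loading solution with $f=-\operatorname{div}\bar\sigma$. The force lies in $C([0,T];L^2)$ because $\nabla|\nabla\phi|=0$ a.e. on each level set of $|\nabla\phi|$.

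2. *Free waves with $d=1$.* Let $U$ be a smooth solution of $U_{tt}=\beta U_{xx}$ with zero boundary values. Suppose that $|U_x|$ first reaches $\lambda$ at a time $t_0>0$ and at a single interior point, where $U_x=\lambda$ and $U_{xt}>0$.

   For $T$ slightly larger than $t_0$, the set $\{U_x>\lambda\}$ has the form $\{t>\gamma(x)\}$, with $\gamma$ smooth and $\beta\gamma'^2<1$. Let $V(x)=U_t(\gamma(x),x)$, so that $V'=U_{xt}(1-\beta\gamma'^2)>0$. Keep the elastic solution outside this set, and inside put
$$\bar\sigma=\sigma_c,\qquad\partial_t\bar u=V,\qquad\bar\theta=\frac{(t-\gamma)V'}{\Lambda-\lambda}.$$
This is a regular loading solution with $f=0$.

## 8. Proof of Theorem 4

Rescale $t$ and $u$ so that $\alpha=\sigma_c=\Lambda=1$. This changes the tolerances only by constant factors, which will not matter. Put
$$b=\sqrt\beta,\qquad r=\tfrac12(1+1/b),\qquad T=2.$$
Choose $u_0\in C_c^\infty(-1,0)$ with $\max|u_0'|=r+\delta/2$, and let $v_0=-u_0'$. This is a pulse travelling to the right through damaged material.

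### Step 1: an exact discrete evolution on the line

Write $R=(\sigma-v)/2$ and $P=(\sigma+v)/2$. We construct numbers $0=X_0\le X_1\le\cdots$ and functions $\sigma_i,v_i\in H^1(\mathbb R)$ that solve (8) with $D_i=(-\infty,X_i)$ and satisfy:

* **(I1)** For $x\ge X_i$: $\ v_i=-\sigma_i/b$ and $|\sigma_i|\le1$.
* **(I2)** For $x\le X_i$: $\ |R_i|\le r+\delta/2$ and $|P_i|\le1-r+\delta/2$.
* **(I3)** $X_i-X_{i-1}\le\delta\tau/\kappa$, and $|\sigma_i|\ge1+\frac\kappa2\big(\frac{X_i-x}\tau\big)^2$ on $(X_{i-1},X_i)$.

Conditions (I1) and (I2) hold for $i=0$. Assume that they hold at step $i-1$. For $x<X_{i-1}$, the equations (8) read
$$R_i+\tau R_i'=R_{i-1},\qquad P_i-\tau P_i'=P_{i-1}.\tag{22}$$
For $x>X_i$, with $v_i=-\sigma_i/b$, they reduce to
$$\sigma_i+b\tau\sigma_i'=\sigma_{i-1}.\tag{23}$$
For $x\le X_{i-1}$, define
$$R_i(x)=\int_0^\infty e^{-y}R_{i-1}(x-\tau y)\,dy.$$
This solves the first equation in (22) and satisfies the bound in (I2). Let $r_i=R_i(X_{i-1})$.

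*Case $|r_i|\le r$.* Set $X_i=X_{i-1}$, $\sigma_i(X_i)=r_i/r$ and $v_i(X_i)=-r_i/(rb)$. These values match $R_i$, and $|P_i(X_i)|\le1-r$.

*Case $r_i>r$.* For a trial value $X\ge X_{i-1}$, solve (8) backwards on the new layer $(X_{i-1},X)$, starting from $\sigma_i(X)=1$ and $v_i(X)=-1/b$. In the variables
$$y=(X-x)/\tau,\qquad p=\sigma_i-1,\qquad q=-v_i-1/b,$$
the system is
$$p_y=q+\frac{1-\sigma_{i-1}}b\ge q,\qquad q_y=p+1-\frac{\sigma_{i-1}}\beta\ge p+\kappa,\qquad p(0)=q(0)=0.$$
So $p$ and $q$ are increasing, with $q\ge\kappa y$ and $p\ge\kappa y^2/2$. Also
$$R_i=r+\frac{p+q}2,\qquad P_i=1-r+\frac{p-q}2.$$
The resulting value of $R_i$ at $X_{i-1}$ depends continuously on $X$. It equals $r$ when $X=X_{i-1}$, and it tends to infinity with $X$. Choose $X_i$ so that it equals $r_i$. Then $p+q\le\delta$ in the layer. This gives (I3), and it gives (I2) in the layer.

*Case $r_i<-r$.* This is symmetric.

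In all cases, continue $P_i$ to the left by (22) and $\sigma_i$ to the right by (23). Each solution is a convex combination of its boundary value and values from step $i-1$. So (I1) and (I2) are preserved.

### Step 2: a bounded interval

We have $X_i\le x_*:=\delta T/\kappa$. Induction in (22) and (23) gives
$$|\sigma_i|\le2^ie^{-(x-x_*)/(2b\tau)}\quad\text{for }x>x_*,$$
$$R_i=0,\quad|P_i|\le(1+\delta)2^ie^{(x+1)/(2\tau)}\quad\text{for }x<-1.$$
Put $U_i=u_0+\tau\sum_{1\le j\le i}v_j$, so that $U_i'=S_i\sigma_i$. Given any $M$, we can choose $\ell>bT+1$, independent of $\tau$, so that $U_i$, $v_i$ and $\sigma_i$ are $O(e^{-M/\tau})$ for $|x|\ge\ell-1$, uniformly in $i\le T/\tau$.

Now take $\Omega=(-\ell,\ell)$ and $D_i=(-\ell,X_i)$. Let $u_i$ be the successive minimizers of $J_i(\cdot,D_i)$.

Let $\zeta\in C_c^\infty(\Omega)$ equal $1$ for $|x|\le\ell-1$. Then $\zeta U_i$ solves the same linear scheme as $u_i$, with a force that is $O(e^{-M/\tau})$ in $L^2$. Inequality (9) applies to the difference, and the terms containing $k$ and $\sigma_c$ cancel in it. So the stress of $u_i$ differs from $\sigma_i$ by $O(e^{-M/\tau})$ in $L^2(\Omega)$.

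By (I1), (I3) and (5),
$$J_i(u_i,D_i)-\inf J_i\le Ce^{-M/\tau}.$$
If $M$ is large, this is at most $\tau^22^{-i}$ for all $i\le T/\tau$ and all small $\tau$. The sequence is therefore admissible, with the required tolerances.

### Step 3: the limit

Pass to a convergent subsequence. By (I3), the fronts converge uniformly to a Lipschitz function $X$, and $\theta(t)=1_{(-\ell,X(t))}$. By (I1) and (I2), $|u_x|\le1+\delta$.

By (12), (I3) and Jensen's inequality,
$$L(t)\ge\limsup_n\frac{\kappa^2}6\sum_{i\le\lceil t/\tau\rceil}\tau\Big(\frac{X_i-X_{i-1}}\tau\Big)^3\ge\frac{\kappa^2}6\,\frac{X(t)^3}{t^2}.$$

Suppose that $X(T)=0$. Then $u$ is the unique solution of the linear wave equation with coefficient $a_{D_0}$. For $x>0$ its stress is the transmitted wave
$$\sigma(t,x)=u_0'(x/b-t)/r.$$
The modulus of this function exceeds $1$ on an open set, which contradicts (11). Hence $X(T)>0$, and $L>0$ on an interval of times.

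Finally, suppose that $\ddot u=\sigma_x\in L^2((0,T)\times\Omega)$. For a.e. $t$, the function $\sigma(t)$ is then continuous, and (11) gives $|\sigma(t,X(t))|\le1$. Thus
$$\omega(t,x)\le\|\sigma_x(t)\|\,|X(t)-x|^{1/2}\qquad\text{for }x<X(t).$$
Since $X$ is Lipschitz, the quantity under the lower limit in (1) is $O(h^{1/2})$. This forces $L=0$ a.e., a contradiction. ∎
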